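\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\evensidemargin\oddsidemargin
\numberwithin{equation}{section}

\newtheorem*{THEO}{Theorem}
\newtheorem{LEM}{Lemma}
\theoremstyle{definition}
\newtheorem*{REMS}{Remarks}

\def\a{\alpha}
\def\b{\beta}
\def\EE{{\mathbb{E}}}
\def\rl{{\mathbb{R}}}
\def\fa{f_\a}
\def\ga{g_\a}
\def\Za{Z_\a}
\def\elaw{\stackrel{d}{=}}

\begin{document}

\title[A direct proof of the MSU property]
{A direct proof of multiplicative strong unimodality for positive stable laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of T.~Simon states that the positive $\a$-stable law is
multiplicative strongly unimodal exactly when $\a\le 1/2$. Earlier proofs
approximate this law by products of Beta or Gamma variables. We give a shorter
proof, with no approximation: for $\a\le 1/2$, one change of variable turns
Kanter's classical formula into the integral of a log-concave function of two
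variables.
\end{abstract}

\maketitle

\section{The MSU property and Kanter's formula}

A law on the real line is unimodal if its distribution function is convex to
the left of some point, called a mode, and concave to the right of it. Neither
independent sums nor independent products preserve this property. Ibragimov
\cite{I} showed that the non-degenerate laws which always preserve it under
addition are those with a log-concave density. The laws which always preserve it
under multiplication are called multiplicative strongly unimodal. By Theorem 3.7
of Cuculescu and Theodorescu \cite{CT}, a positive unimodal variable with no
mode at zero is of this kind if and only if it has a density $f$ such that
\begin{equation}
\label{MSU}
t\;\mapsto\; f(e^t)\quad\mbox{is log-concave on $\rl$.}
\end{equation}
As in \cite{S1}, a positive variable satisfying (\ref{MSU}) will be called
{\em MSU}.

For $\a\in(0,1)$, let $\Za$ be the positive stable variable defined by
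$\EE[e^{-\lambda\Za}]=e^{-\lambda^\a}$, $\lambda\ge 0$, and let $\fa$ be its
continuous density. This note gives a new proof of the main result of \cite{S1}.

\begin{THEO}[Simon]
Let $\a\in(0,1)$. Then $\Za$ is MSU if and only if $\a\le 1/2$.
\end{THEO}

The difficulty lies in the if part. The original proof factorizes a power of
$\Za$ into Beta and Gamma variables when $\a$ is rational, treats the factors in
pairs through an inequality for confluent hypergeometric functions, and
concludes by continuity in $\a$. The result also follows from the hyperbolic
complete monotonicity of $\fa$ for $\a\le 1/2$, which Bosch and Simon \cite{BS}
obtained from Bondesson's theorem on products of generalized Gamma convolutions.
The shortest earlier route known to us is contained in Simon's solution
\cite{S3} of Karlin's problem on total positivity; see also Section 3 in
\cite{FS}. One writes $\Za^{-\a}$ as an infinite product of renormalized Beta
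variables, which are MSU when $\a\le 1/2$, and passes to the limit. The product
itself can be derived from the fractional moments of $\Za$, Malmsten's formula
and martingale convergence, see \cite{BS, LS}.

Our argument does not give the stronger results of \cite{BS, S3}. On the other
hand it needs no Mellin transform, no infinite product and no limit theorem.
Apart from the differentiation of trigonometric functions, the if part uses two
classical facts, both already quoted in \cite{S1}. The first is Pr\'ekopa's
theorem (Theorem 6 in \cite{P}): if $F:\rl^2\to[0,\infty)$ is log-concave, then
so is $t\mapsto\int_\rl F(t,s)\,ds$. The second is Kanter's formula
(Corollary 4.1 in \cite{K}), valid for all $\a\in(0,1)$. Setting $\b=1-\a$ from
now on, it reads
\begin{equation}
\label{Kanter}
\Za^{-\a/\b}\;\elaw\;\frac{L}{A(U)}\qquad\mbox{with}\qquad
A(u)\;=\;\frac{(\sin\a u)^{\a/\b}\,\sin\b u}{(\sin u)^{1/\b}},
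\end{equation}
where $L$ is a unit exponential variable and $U$ is independent and uniform on
$(0,\pi)$.

We end this section with the form of (\ref{MSU}) that we shall use. Since
$\log L$ has density $\exp(t-e^t)$, conditioning on $U$ in (\ref{Kanter}) shows
that $-(\a/\b)\log\Za$ has the positive continuous density
\begin{equation}
\label{Dens}
\ga(t)\;=\;\frac1\pi\int_0^\pi \exp\left(t-A(u)e^t\right)A(u)\,du,
\qquad t\in\rl.
\end{equation}
One also has $\ga(t)=(\b/\a)\,e^{-\b t/\a}\fa(e^{-\b t/\a})$, so that $\Za$ is
MSU if and only if $\ga$ is log-concave.

\section{Three particular cases}

This section only serves as motivation. When $\a=1/2$ one has
$A(u)=1/(4\cos^2(u/2))$. The density of $\log A(U)$ is then unbounded, hence not
log-concave, and as noted in \cite{S1} one cannot treat the two factors of
(\ref{Kanter}) separately. But if we take as a new variable the primitive
$y=\frac12\tan(u/2)$ of $A$, then $A=1/4+y^2$ and, with $y=e^s$, formula
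(\ref{Dens}) becomes
$$g_{1/2}(t)\;=\;\frac1\pi\int_\rl
\exp\left(t+s-\tfrac14e^t-e^{t+2s}\right)ds.$$
The exponent is visibly concave in $(t,s)$.

We will see that the same substitution succeeds whenever the function
\begin{equation}
\label{W}
w(u)\;=\;\frac{\sin\a u\,\sin u}{\sin\b u}\;=\;\frac{1}{\cot\a u-\cot u}
\end{equation}
is concave on $(0,\pi)$. For $\a=1/2$ this function is $\sin u$. For $\a=1/3$ it
is $\sin(2u/3)-\frac12\tan(u/3)$, a sum of two concave functions. For $\a=2/3$
it is $\sin(2u/3)+\sin(4u/3)$, which is strictly convex near $\pi$.

\section{Proof of the Theorem}

We first deal with the only if part, by a version without derivatives of the
first argument in \cite{S1}. The Humbert--Pollard series (formula (14.31) in
\cite{Sa}) is
$$\fa(x)\;=\;\frac1\pi\sum_{n\ge1}\frac{(-1)^{n-1}}{n!}\,
\Gamma(1+\a n)\sin(\pi\a n)\,x^{-1-\a n},\qquad x>0.$$
If $\a>1/2$, then $\sin\pi\a>0>\sin2\pi\a$, so that there exist $a,b>0$ with
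$$e^{(1+\a)t}\fa(e^t)\;=\;a+b\,e^{-\a t}+O(e^{-2\a t}),\qquad t\to+\infty.$$
Thus $(1+\a)t+\log\fa(e^t)$ tends to a finite limit strictly from above. But a
concave function on $\rl$ with a finite limit at $+\infty$ is non-decreasing.
Hence $\log\fa(e^t)$ is not concave, and $\Za$ is not MSU.

\medskip

The if part rests on two lemmas about the function $w$ defined in (\ref{W}).

\begin{LEM}
If $w$ is concave on $(0,\pi)$, then there is a convex function
$\psi:\rl\to\rl$ such that
\begin{equation}
\label{Main}
\ga(t)\;=\;\frac{\b}{\pi\a}\int_\rl\exp\left(t+s-e^{t+\psi(s)}\right)ds,
\qquad t\in\rl.
\end{equation}
\end{LEM}

\begin{proof}
Introduce the variable
$$s\;=\;\log\left(A(u)w(u)\right)\;=\;
\frac1\b\log\sin\a u\;-\;\frac\a\b\log\sin u.$$
It tends to $-\infty$ as $u\to0$ and to $+\infty$ as $u\to\pi$, and
$$\frac{ds}{du}\;=\;\frac\a\b\,(\cot\a u-\cot u)\;=\;\frac{\a}{\b\,w(u)}\;>\;0.$$
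So $u\mapsto s$ is an increasing diffeomorphism from $(0,\pi)$ onto $\rl$, and
$A(u)\,du=(\b/\a)\,e^s\,ds$. This turns (\ref{Dens}) into (\ref{Main}), with
$\psi(s)=\log A(u)=s-\log w(u)$. Finally,
$$\psi'(s)\;=\;1-\frac{w'(u)}{w(u)}\,\frac{du}{ds}\;=\;1-\frac\b\a\,w'(u),$$
which is non-decreasing when $w$ is concave.
\end{proof}

\begin{LEM}
If $\a\le1/2$, then $w$ is concave on $(0,\pi)$.
\end{LEM}

\begin{proof}
Set $\rho(u)=\sin\a u/\sin\b u>0$. Since $\a\le\b$ and $x\cot x$ decreases on
$(0,\pi)$, we have $\rho'/\rho=\a\cot\a u-\b\cot\b u\ge0$. Hence
$$\rho'\;\ge\;0\qquad\mbox{and}\qquad\b\rho\;\ge\;\b\rho(0+)\;=\;\a.$$
Differentiating the last expression in (\ref{W}) and using the identity
$$\sin^2u\;=\;\sin^2\a u+\sin^2\b u+2\sin\a u\,\sin\b u\,\cos u,$$
which is the law of cosines in a triangle with angles $\a u$, $\b u$ and
$\pi-u$, we get
$$w'\;=\;w^2\left(\frac{\a}{\sin^2\a u}-\frac1{\sin^2u}\right)
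\;=\;\frac{\a\sin^2u}{\sin^2\b u}-\rho^2\;=\;\a+2\a\rho\cos u-\b\rho^2.$$
Therefore $w''=-2\a\rho\sin u-2\rho'(\b\rho-\a\cos u)<0$.
\end{proof}

\noindent
{\bf End of the proof.} Let $\a\le1/2$. By the two lemmas, (\ref{Main}) holds
with $\psi$ convex. Then $(t,s)\mapsto e^{t+\psi(s)}$ is convex, so that the
integrand in (\ref{Main}) is log-concave on $\rl^2$. By Pr\'ekopa's theorem
$\ga$ is log-concave, that is, $\Za$ is MSU. \hfill$\square$

\begin{REMS}
(a) The variable $e^s$ is not a new object. Formula (\ref{Kanter}) comes from
the contour integration of Chernin and Ibragimov \cite{CI}, and on the curve
$\lambda=(\sin\a u/\sin u)^{1/\b}e^{{\rm i}u}$ one has $\lambda^\a-\lambda=A(u)$
and ${\rm Im}\,\lambda=e^s$. Parametrizations of the same type describe the free
stable densities: see Biane's appendix to \cite{BP}, and \cite{HSW} for their
connection with Kanter's variable. The idea of reading shape properties of $\Za$
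from (\ref{Kanter}) is also older. Kanter \cite{K} used the convexity of $\log A$
to show that $\log\Za$ is unimodal, and Simon \cite{S2} used the concavity of
$A^{-\b}$ to study the unimodality of the powers of $\Za$. Both rely on the
comparison of cotangents which opens the proof of Lemma 2. The step that we have
not found in the literature is the convexity of $\log A$ as a function of $s$,
rather than of $u$.

\medskip

\noindent
(b) If one prefers to start from the classical moment formula
$\EE[\Za^{-\a z}]=\Gamma(1+z)/\Gamma(1+\a z)$, $\Re z>-1$, then the product
method of \cite{S3} can be shortened too. For $\a\le1/2$ and $n\ge1$, the
function
$$h_n(t)\;=\;(4n-2)\,e^{-(2n-1)t}\left(\a+n(1-2\a)(1-e^{-t})\right),
\qquad t>0,$$
is log-concave, its last factor being positive and concave. Its Laplace
transform is
$$\frac{1+\a z/n}{(1+z/(2n-1))(1+z/(2n))},$$
so it is a probability density. Let the $X_n$ be independent with densities
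$h_n$. Euler's formula $\Gamma(1+z)=\lim_N N^z\prod_{k\le N}(1+z/k)^{-1}$ for
imaginary $z$ and L\'evy's continuity theorem show that
$X_1+\cdots+X_N-\log(2N^\b)$ converges in law to $\a\log\Za$. Log-concavity is
preserved by convolution and by non-degenerate weak limits \cite{I}, and this
gives the if part again.
\end{REMS}

\end{document}
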